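\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\def\C{\mathcal{C}}
\def\K{\mathcal{K}}
\def\V{\mathcal{V}}
\def\O{\mathcal{O}}
\def\F{\mathbb{F}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\HH{\mathbb{H}}
\def\S{\Sigma}
\def\eps{\varepsilon}
\def\Cob{\mathbf{Cob}}
\def\Vect{\mathbf{Vect}}
\def\id{\mathrm{id}}
\def\ad{\mathrm{ad}}
\def\ev{\mathrm{ev}}
\def\coev{\mathrm{coev}}

\begin{document}

\title{Classifying (2+1)-dimensional TQFTs via Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify (2+1)-dimensional oriented TQFTs with values in an arbitrary symmetric monoidal category. They correspond to Casimir categories: braided categories whose objects are the tensor powers of a Hopf algebra, equipped with a trace whose Casimir element is the action of the integral. The definition is purely algebraic, and mapping class groups do not appear in it. This replaces Juh\'asz's classification by J-algebras, which we show is incorrect as stated.

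We then prove that no classification by a finite amount of data exists. For every field and every $g$, we construct continuum many pairwise non-isomorphic TQFTs, defined over the prime field, that have the same mapping class group representations and closed 3-manifold invariants, and that agree on all cobordisms between surfaces of genus at most $g$.
\end{abstract}

\maketitle

\section{Introduction}

We write $\Cob_2$ for the category of closed oriented surfaces and equivalence classes of oriented cobordisms, and $\Vect$ for the category of finite-dimensional vector spaces over a field $\F$. Following Atiyah~\cite{Atiyah}, a \emph{(2+1)-dimensional TQFT} with values in a symmetric monoidal category $\V$ is a symmetric monoidal functor $\Cob_2 \to \V$. When no target is mentioned, it is $\Vect$. Every object of $\Cob_2$ has a dual, so TQFTs and monoidal natural transformations form a groupoid.

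The classification of these functors is \cite[Problem~8.1]{Ohtsuki}. Two related problems have been solved. Theories that extend to 1-manifolds, with values in 2-vector spaces, correspond to sums of anomaly-free modular tensor categories, by Bartlett, Douglas, Schommer-Pries, and Vicary~\cite{BDSV}; see also Lim~\cite{Lim}. Braided functors on the category $\K$ of \emph{connected} cobordisms between surfaces with one boundary circle correspond to certain Hopf algebras. This was conjectured by Kerler~\cite{Kerler2}, announced by Habiro (see~\cite{Asaeda}), and proved by Bobtcheva and Piergallini~\cite{BP} and by Beliakova, Bobtcheva, De Renzi, and Piergallini~\cite{BBDP}.

For $\Cob_2$ itself, Juh\'asz~\cite{Juhasz} gave a presentation by diffeomorphisms and surgeries. From it he derived an equivalence between TQFTs and \emph{J-algebras} \cite[Theorem~1.10]{Juhasz}. A J-algebra is a graded algebra and coalgebra that carries a representation of the mapping class group of every genus, subject to topologically defined conditions. This is the accepted answer to the problem; see, for example,~\cite{Li}. However, the axioms do not imply invariance under sliding the foot of a handle, and we will prove the following in Section~\ref{sec:J}. The surgery presentation is not affected.

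\begin{prop} \label{prop:J}
Over every field, there is a J-algebra that is not isomorphic to the J-algebra of any TQFT, and that has a non-invertible endomorphism. In particular, the category of J-algebras is not equivalent to the category of (2+1)-dimensional TQFTs.
\end{prop}

Our first main result is a classification of all (2+1)-dimensional TQFTs, for every target, in which the mapping class group representations are replaced by finitely many distinguished morphisms. We begin with the definitions.

\begin{defn} \label{def:habiro}
Let $(H,\mu,\eta,\Delta,\eps,S)$ be a Hopf algebra with invertible antipode in a strict braided monoidal category with unit $\mathbf{1}$. Write $\id_g$ for the identity of $H^{\otimes g}$, and $c$ for the braiding of $H$ with itself. The \emph{adjoint action} $\ad_g \colon H \otimes H^{\otimes g} \to H^{\otimes g}$ is given by $\ad_0 = \eps$ and
\begin{align*}
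\ad_1 &= \mu(\mu \otimes \id)(\id \otimes c)(\id \otimes S \otimes \id)(\Delta \otimes \id),\\
\ad_{g+1} &= (\ad_1 \otimes \ad_g)(\id \otimes c \otimes \id_g)(\Delta \otimes \id_{g+1}).
\end{align*}
We call $H$ a \emph{Habiro Hopf algebra} \cite[Section~2.6]{BBDP} if it is equipped with morphisms $v_\pm \colon \mathbf{1} \to H$, $w \colon \mathbf{1} \to H \otimes H$, and $\bar w \colon H \otimes H \to \mathbf{1}$ such that
\begin{gather*}
(\ad_1 \otimes \id)(\id \otimes c)(\Delta \otimes \id) = c^{-1}(\id \otimes \ad_1)(\Delta \otimes \id),\\
\mu(v_+ \otimes \id) = \mu(\id \otimes v_+), \quad \mu(v_+ \otimes v_-) = \eta, \quad \eps v_+ = \id_0, \quad S v_+ = v_+,\\
w = (\mu \otimes \mu)(v_- \otimes \id_2 \otimes v_-)\Delta v_+, \quad (\id \otimes \Delta)w = (\mu \otimes \id_2)(\id \otimes w \otimes \id)w,\\
(\id \otimes \bar w)(w \otimes \id) = \id = (\bar w \otimes \id)(\id \otimes w),\\
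\bar w(\mu \otimes v_+)(v_+ \otimes v_+) = \id_0, \quad S^2 = (\id \otimes \bar w)(c \otimes \id)(\id \otimes w).
\end{gather*}
Its \emph{integral} is $\Lambda = (\lambda \otimes \id)w \colon \mathbf{1} \to H$, where $\lambda = \bar w(\mu \otimes \id)(\id \otimes v_+ \otimes v_+)$.
\end{defn}

\begin{defn} \label{def:casimir}
Let $\C$ be an $\F$-linear strict braided monoidal category with finite-dimensional morphism spaces, whose monoid of objects is $(\N,+)$. Let $H$ be a Habiro Hopf algebra structure on the object $1$, and let $\tau \colon \C(0,0) \to \F$ be linear. Then $(\C,H,\tau)$ is a \emph{Casimir category} if the following hold for every $g$.
\begin{enumerate}
\item[(C1)] We have $v \circ \ad_g = \eps \otimes v$ for every $v \in \C(g,0)$.
\item[(C2)] The pairing $\C(g,0) \otimes \C(0,g) \to \F$, $v \otimes u \mapsto \tau(v \circ u)$, is perfect.
\item[(C3)] If $(v_i)$ and $(u_i)$ are dual bases for this pairing, then
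\[
\ad_g \circ (\Lambda \otimes \id_g) = \sum_i u_i \circ v_i.
\]
\end{enumerate}
A Casimir category \emph{in $\V$} is defined in the same way, with $\C$ enriched in $\V$. Then (C2) asks that the pairing be the evaluation of a duality, and $\sum_i u_i \otimes v_i$ stands for the coevaluation. An \emph{isomorphism} of Casimir categories is a family of isomorphisms $\C(g,h) \to \C'(g,h)$ that preserves all the structure.
\end{defn}

We do not assume that $\C$ is semisimple, that $\C(0,0) = \F$, or that the morphisms of $\C$ are generated by the structure maps of $H$.

\begin{thm} \label{thm:main}
For every symmetric monoidal category $\V$, the groupoid of (2+1)-dimensional TQFTs with values in $\V$ is equivalent to the groupoid of Casimir categories in $\V$. The Casimir category of a TQFT $F$ has $\C(g,h) \cong F(\S_{g+h})$, where $\S_n$ is the closed surface of genus $n$.
\end{thm}

As the target is arbitrary, this is an algebraic presentation of $\Cob_2$: it is the universal symmetric monoidal category that contains a Casimir category. Apart from the operations of a monoidal category, the trace, and the coevaluations, all of the structure is generated by finitely many vectors in genus at most four.

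The proof uses the presentation of $\K$ from~\cite{BP,BBDP}. The work lies in passing to disconnected surfaces, and here the closest precedent is due to Kerler~\cite{Kerler1}. He gave necessary and sufficient conditions for a functor on connected surfaces to extend to a \emph{half-projective} TQFT, in which functoriality is corrected by powers of a scalar. The idea of joining boundary components by tubes is his. So is the observation that the integral governs gluing along several components. Identities of the shape (C3) are also familiar from the theory of modular categories; see~\cite{DGGPR} for a non-semisimple version. What we add is that the three conditions above characterize TQFTs in Atiyah's sense completely.

\begin{ex}
Let $\mathcal{M}$ be a modular fusion category over $\mathbb{C}$ whose two Gauss sums have a common value $\mathcal{D}$. Take $H = \bigoplus_X X \otimes X^*$, summed over the simple objects, $\C(g,h) = \mathcal{M}(H^{\otimes g},H^{\otimes h})$, and $\tau(\id_0) = \mathcal{D}^{-1}$. Condition (C3) is the standard fact that $\Lambda$ acts as $\mathcal{D}$ times the projection onto the trivial isotypic component. This is the Reshetikhin--Turaev theory~\cite{RT}.
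\end{ex}

\subsection{Applications to finiteness questions}

A commutative Frobenius algebra or a modular fusion category is specified by finitely many tensors, whereas a Casimir category has infinitely many morphism spaces. One would like a classification by finite data, for instance by the part of a TQFT that lives in bounded genus. Although $\Cob_2$ is not finitely generated, this does not by itself prevent its finite-dimensional representations from being finitely determined. Our second main result shows that they are not.

\begin{thm} \label{thm:infinite}
Let $\F$ be a field. For every subset $P$ of $\{2,6,10,\dots\}$, there is a (2+1)-dimensional TQFT $F_P$ over $\F$, defined over the prime field, with the following properties.
\begin{enumerate}
\item If $P \neq P'$, then $F_P$ and $F_{P'}$ are not isomorphic.
\item The spaces $F_P(\S_g)$, and the maps $F_P(W)$ for connected $W$ with at most two boundary components, are independent of $P$. In particular, so are the mapping class group representations and the invariants of closed 3-manifolds.
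\item If $P \cap [1,g] = P' \cap [1,g]$, then $F_P$ and $F_{P'}$ agree on the full subcategory of surfaces all of whose components have genus at most $g$.
\end{enumerate}
\end{thm}

Fixing $P \cap [1,g]$ and varying the rest of $P$ gives the following.

\begin{cor}
For every field and every $g$, there are continuum many pairwise non-isomorphic TQFTs with the same restriction to genus at most $g$. Over a countable field, such as $\Q$ or $\overline{\Q}$, TQFTs therefore cannot be classified by finitely many tensors on finitely many finite-dimensional vector spaces.
\end{cor}

The construction combines the homological TQFT of Frohman and Nicas~\cite{FN} and Donaldson~\cite{Donaldson} with a sum over double covers, as in finite gauge theory~\cite{FQ}. It was suggested by Rozansky--Witten theory~\cite{RW} with target a torus modulo $\pm 1$. We use no results about these theories.

\subsection*{Organization}
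Section~\ref{sec:holes} contains the topological preliminaries. We prove Theorem~\ref{thm:main} in Section~\ref{sec:classification}, Proposition~\ref{prop:J} in Section~\ref{sec:J}, and Theorem~\ref{thm:infinite} in Section~\ref{sec:examples}.

\section{Cobordisms with holes} \label{sec:holes}

\subsection{Gluing connected cobordisms}

Fix a surface $\S_g$ of each genus. Every object of $\Cob_2$ is isomorphic to a disjoint union of these, so it suffices to define a TQFT on such unions. We will use the following standard criterion twice.

\begin{lem} \label{lem:gluing}
Let $A_g$ be dualizable objects of $\V$. Suppose that every connected cobordism $W$ from $\coprod_a \S_{g_a}$ to $\coprod_b \S_{h_b}$ is assigned a morphism $Z(W) \colon \bigotimes_a A_{g_a} \to \bigotimes_b A_{h_b}$, invariantly under equivalence and compatibly with reordering the components. Assume the following.
\begin{enumerate}
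\item[(G1)] $Z(\S_g \times I)$ is the identity.
\item[(G2)] If $W$ is obtained by gluing one outgoing component of $W_1$ to one incoming component of $W_2$, then $Z(W)$ is the corresponding contraction of $Z(W_1) \otimes Z(W_2)$.
\item[(G3)] If $W$ is obtained by gluing one outgoing component of a connected cobordism $W'$ to one of its incoming components, then $Z(W)$ is the corresponding partial trace of $Z(W')$.
\end{enumerate}
Then $Z$ extends to a TQFT with state spaces $A_g$.
\end{lem}

\begin{proof}
Extend $Z$ to disconnected cobordisms by tensor product. A composite $W_2 \circ W_1$ is obtained from $W_1 \sqcup W_2$ by gluing one pair of components at a time, and each step is of type (G2) or (G3). The resulting iterated partial trace of $Z(W_1) \otimes Z(W_2)$ is $Z(W_2) \circ Z(W_1)$. Identities and symmetries are preserved by (G1).
\end{proof}

\subsection{The Hopf algebra of the one-holed torus}

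Let $\S_{g,1}$ be the boundary connected sum of $g$ one-holed tori, with $\S_{0,1}$ a square, and put
\[
\S(g,h) = -\S_{g,1} \cup (\partial \S_{0,1} \times I) \cup \S_{h,1}.
\]
We take $\S_g = \S(0,g)$, so that $\S(g,0) = -\S_g$. The complement of $\S_{g,1}$ in $\S_g$ is the \emph{base disk}.

The objects of $\K$ are the natural numbers. A morphism $g \to h$ is a compact connected oriented 3-manifold with boundary parameterized by $\S(g,h)$, up to diffeomorphism. Composition is given by stacking, and the tensor product by gluing side by side. Then $\K$ is a strict braided monoidal category, and Crane and Yetter~\cite{CY} observed that its object $1$ is a Hopf algebra.

\begin{thm}[{\cite[Theorem~5.5.4]{BP}, \cite[Theorem~1.3]{BBDP}}] \label{thm:BP}
The object $1$ of $\K$ is a Habiro Hopf algebra. For every Habiro Hopf algebra $H$ in a strict braided monoidal category $\C$, there is a unique strict braided monoidal functor $\Phi \colon \K \to \C$ that carries the structure maps of $1$ to those of $H$.
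\end{thm}

Each object $g$ of $\K$ is self-dual. The morphisms $\ev_g \in \K(2g,0)$ and $\coev_g \in \K(0,2g)$ are copies of $\S_{g,1} \times I$ with reparameterized boundary, so composing with them only changes the boundary parameterization of a manifold.

We recall Habiro's description of the Hopf structure \cite[Sections~6 and~14]{Habiro}; see also~\cite{HM}. Let $\HH_g$ be a cube with $g$ one-handles attached in a row to its top face. An embedding $\HH_h \to \HH_g$ that fixes the bottom face is determined by the images of the framed cores of the handles, called \emph{bands}. Its complement is a morphism in $\K(g,h)$. In these terms:
\begin{itemize}
\item $\eps$ has no bands, so it is the solid torus $\HH_1$;
\item $\eta$ has one trivial band;
\item $\mu$ has one band, which runs over the two handles in turn;
\item $\Delta$ has two parallel bands, which run over the single handle.
\end{itemize}
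The integral $\Lambda$ is the mirror image of the solid torus $\eps$, so $\eps \circ \Lambda$ is a punctured $S^1 \times S^2$.

\subsection{Holes and tethers}

\begin{defn}
A \emph{holed cobordism} $M \colon g \to h$ is defined like a morphism of $\K$, except that, besides its outer boundary $\S(g,h)$, it may have finitely many further parameterized closed boundary components. These are its \emph{holes}, and we regard them as incoming.
\end{defn}

Holed cobordisms form a braided monoidal category that contains $\K$. If $M$ has holes $Y_1,\dots,Y_r$, then it is also a morphism $Y_1 \sqcup \dots \sqcup Y_r \to \S(g,h)$ of $\Cob_2$. Let $E_{g,h}$ be the collar $\S(g,h) \times I$, viewed as a holed cobordism $g \to h$ with one hole. Write
\[
U_g = E_{0,g} \quad \text{and} \quad V_g = E_{g,0};
\]
their holes are $\S_g$ and $-\S_g$, respectively.

A \emph{tether} for a hole $-\S_k$ is an embedded tube $D^2 \times I$ that joins the base disk of the hole to a fixed disk in the target surface near its boundary. Deleting the tether merges the hole into the target, whose genus grows by $k$.

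The following is the local model for changing a tether. Let $K$ be a slightly shrunken copy, in the interior of $\HH_{1+g}$, of the handlebody formed by the last $g$ handles. Then
\[
Q_g := \HH_{1+g} \setminus \operatorname{int} K = \eps \otimes V_g
\]
is a holed cobordism $1+g \to 0$ whose target is the bottom face. Let $\gamma_0$ be the short tether from $K$ to the bottom face. Let $\gamma_1$ agree with $\gamma_0$ near its ends and run once over the first handle in between, with the blackboard framing.

\begin{lem} \label{lem:model}
The manifold $Q_g$ is a regular neighborhood of the union of its hole, $\gamma_0$, $\gamma_1$, and the bottom face. Deleting $\gamma_0$ gives $\eps \otimes \id_g$, and deleting $\gamma_1$ gives $\ad_g$. In particular, $V_g \circ \ad_g = \eps \otimes V_g$.
\end{lem}

\begin{proof}
The manifold $Q_g$ is the boundary sum of a solid torus and a collar of the hole, and the middle parts of $\gamma_0$ and $\gamma_1$ form a core circle of the solid torus. This gives the first claim. The claim about $\gamma_0$ is clear.

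The claim about $\gamma_1$ is the usual picture of the adjoint action (compare \cite{Habiro} and \cite[Section~4.4]{BP}); we recall the argument. Let $d_g$ be the result of deleting $\gamma_1$. Then $d_0 = \eps$. The tube leading to $K$ splits lengthwise into two parallel tubes, one leading to the first handle of $K$ and one to the remaining handles. Hence the $d_g$ satisfy the recursion that defines $\ad_g$, and it suffices to treat $g = 1$.

The band of $d_1$ runs over the first handle, over the second, and back over the first, parallel to itself. One further parallel pass over the first handle cancels the return trip and leaves the band of $\mu$. Thus
\[
\mu(d_1 \otimes \id)(\id \otimes c)(\Delta \otimes \id) = \mu.
\]
Substitute the left-hand side for the inner $\mu$ in the formula for $\ad_1$. Coassociativity and the antipode axiom then give $\ad_1 = d_1$.
\end{proof}

\begin{lem} \label{lem:omega}
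Gluing the two holes of $U_g \circ V_g$ to each other gives $\ad_g \circ (\Lambda \otimes \id_g)$.
\end{lem}

\begin{proof}
The glued manifold is $\S_g \times I$ with a 1-handle joining its two base disks. Equivalently, it is $\S_{g,1} \times I$ with a solid torus attached to the middle third of $\partial \S_{g,1} \times I$, along an annular neighborhood of a meridian.

On the other hand, $Q_g \circ (\Lambda \otimes \id_g)$ is the connected sum of $V_g$ and $S^1 \times S^2$. In it, $\gamma_1$ is the connected sum of the short tether with the knot $S^1 \times \{\mathrm{pt}\}$. By Lemma~\ref{lem:model}, $\ad_g \circ (\Lambda \otimes \id_g)$ is therefore $\S_{g,1} \times I$ with the exterior of this knot attached along a meridional annulus of the knot. The exterior is a solid torus in which the meridian of the knot bounds a disk. So the two manifolds agree, up to Dehn twists in the parameterization of the side annulus, and these twists extend across the disk.
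\end{proof}

\section{The classification of (2+1)-dimensional TQFTs} \label{sec:classification}

We write the argument in the notation of vector spaces. Every formula below is multilinear, each variable occurs in it exactly once, and sums occur only over pairs of dual bases. Reading a formula as a composite of structure morphisms and symmetries, and a sum as a coevaluation, we obtain the proof for any $\V$.

\subsection{Assigning a Casimir category to a TQFT}

Given a TQFT $F$, put $\C_F(g,h) = F(\S(g,h))$. A holed cobordism $M \colon g \to h$ with holes $Y_a$ gives a map
\[
F(M) \colon \bigotimes_a F(Y_a) \to \C_F(g,h).
\]
We define composition in $\C_F$ to be $F(E_{h,k} \circ E_{g,h})$, and the tensor product to be $F(E_{g,h} \otimes E_{g',h'})$. Gluing $M$ into the hole of $E_{g,h}$ returns $M$. Hence, with the operations of $\C_F$ on the right-hand sides,
\begin{equation} \label{eqn:mult}
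F(M' \circ M) = F(M') \circ F(M) \quad \text{and} \quad F(M \otimes M') = F(M) \otimes F(M').
\end{equation}
A morphism of $\K$ has no holes, so it gives an element of $\C_F(g,h)$. This provides the identities, the braiding, and the structure maps of $H$. Finally, let $\tau$ be the value of $F$ on the ball, viewed as a cobordism $\S_0 \to \emptyset$.

\begin{prop} \label{prop:CF}
The triple $(\C_F,H,\tau)$ is a Casimir category.
\end{prop}

\begin{proof}
The map $F(E_{g,h})$ is the identity. So, by~\eqref{eqn:mult}, an identity between holed cobordisms built from collars and morphisms of $\K$ implies the same identity in $\C_F$, with each collar replaced by a variable. This gives the axioms of a strict braided monoidal category and of a Habiro Hopf algebra. By Lemma~\ref{lem:model}, it also gives (C1).

Filling the outer boundary of $V_g \circ U_g$ with a ball gives the cylinder, viewed as a cobordism $-\S_g \sqcup \S_g \to \emptyset$. Its value is the evaluation of a duality, whose coevaluation is the value of the cylinder $\emptyset \to \S_g \sqcup -\S_g$. This proves (C2). Composing the latter cylinder with $U_g \circ V_g$ glues the two holes together, so (C3) follows from Lemma~\ref{lem:omega}.
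\end{proof}

An isomorphism of TQFTs induces an isomorphism of Casimir categories, so $F \mapsto \C_F$ is a functor.

\subsection{Assigning a TQFT to a Casimir category}

Let $(\C,H,\tau)$ be a Casimir category, and let $\Phi \colon \K \to \C$ be given by Theorem~\ref{thm:BP}. A holed cobordism is \emph{labeled} if each hole is either a copy of some $\S_k$ together with an element of $\C(0,k)$, or a copy of some $-\S_k$ together with an element of $\C(k,0)$.

\begin{prop} \label{prop:extend}
There is a unique assignment of a morphism $\langle M \rangle \in \C(g,h)$ to every labeled holed cobordism $M \colon g \to h$ that extends $\Phi$, preserves composition and tensor product, and sends $U_k$ and $V_k$ to their labels. It is multilinear in the labels.
\end{prop}

\begin{proof}
First suppose that the holes are $-\S_{k_1},\dots,-\S_{k_r}$, with labels $v_1,\dots,v_r$. Choose disjoint tethers for them that end in a fixed row of disks. Deleting the tethers gives a factorization
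\begin{equation} \label{eqn:factor}
M = (V_{k_1} \otimes \dots \otimes V_{k_r} \otimes \id_h) \circ M', \qquad M' \in \K(g,k_1+\dots+k_r+h),
\end{equation}
and every such factorization arises from a system of tethers. We are forced to set
\[
\langle M \rangle = (v_1 \otimes \dots \otimes v_r \otimes \id_h) \circ \Phi(M').
\]

We check that this is independent of the tethers. Given two systems, we can isotope them so that corresponding tethers agree near their ends and the middle parts of all the tethers are disjoint. It then suffices to exchange one tether $\gamma$, say that of the $i$-th hole, for the corresponding tether $\gamma'$.

A regular neighborhood of the union of this hole, $\gamma$, $\gamma'$, and their common end disk consists of a collar of the hole and a ball, joined by two 1-handles. The framings identify these with the two 1-handles of the model in Lemma~\ref{lem:model}. So the neighborhood is a copy of $Q_{k_i}$ in which $\gamma = \gamma_0$ and $\gamma' = \gamma_1$. Consequently,
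\[
M = (V_{k_1} \otimes \dots \otimes Q_{k_i} \otimes \dots \otimes V_{k_r} \otimes \id_h) \circ N
\]
for some morphism $N$ of $\K$. The two choices of $M'$ are obtained by following $N$ with $\eps \otimes \id_{k_i}$ or with $\ad_{k_i}$ in the $i$-th position. By (C1), they give the same value of $\langle M \rangle$.

Exchanging two adjacent holes in the ordering amounts to composing $M'$ with a braiding. This does not change the value, because the braiding of $\C$ is natural. Hence $\langle M \rangle$ is well-defined.

Given factorizations~\eqref{eqn:factor} of two holed cobordisms, the interchange law produces one for their composite. The interchange law and the naturality of the braiding produce one for their tensor product. The same manipulations are valid in $\C$ with the $v_i$ in place of the $V_{k_i}$. So $\langle - \rangle$ preserves both operations.

It remains to allow holes $\S_k$. The holed cobordism $U_k^\flat = \ev_k \circ (\id_k \otimes U_k)$ is again a collar. It is therefore $V_k$, with its hole reparameterized by an orientation preserving diffeomorphism $r_k \colon \S_k \to -\S_k$. Using $r_k$, we treat a hole $\S_k$ labeled $u$ as a hole $-\S_k$ labeled $u^\flat = \Phi(\ev_k) \circ (\id_k \otimes u)$. This choice is forced. Since $U_k = (\id_k \otimes U_k^\flat) \circ \coev_k$, we obtain
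\[
\langle U_k \rangle = (\id_k \otimes u^\flat) \circ \Phi(\coev_k) = u. \qedhere
\]
\end{proof}

Put $A_g = \C(0,g)$. By (C2), its dual is $\C(g,0)$. Let $W$ be a connected cobordism from $\coprod_a \S_{g_a}$ to $\coprod_b \S_{h_b}$. Removing a ball gives a holed cobordism $W^\circ \colon 0 \to 0$ with holes $\S_{g_a}$ and $-\S_{h_b}$. It does not depend on the ball, since $W$ is connected. We define $Z(W)$ by
\begin{equation} \label{eqn:Z}
\Big( \bigotimes_b v_b, \ Z(W)\Big(\bigotimes_a u_a\Big) \Big) = \tau \langle W^\circ \rangle,
\end{equation}
where the left-hand side is the pairing, and the holes are labeled by the $u_a$ and the $v_b$.

\begin{prop} \label{prop:FC}
The maps $Z(W)$ extend to a TQFT.
\end{prop}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:gluing}. As $(\S_g \times I)^\circ = V_g \circ U_g$, condition (G1) holds.

For (G2), suppose that $W_1$ and $W_2$ are glued along $\S_g$. Taking this component as the outer boundary turns them into holed cobordisms $M_1 \colon 0 \to g$ and $M_2 \colon g \to 0$. Then
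\[
W_1^\circ = V_g \circ M_1, \qquad W_2^\circ = M_2 \circ U_g, \qquad W^\circ = M_2 \circ M_1.
\]
So (G2) is the dual basis identity
\[
\sum_i \tau(v_i \circ \langle M_1 \rangle)\, \tau(\langle M_2 \rangle \circ u_i) = \tau(\langle M_2 \rangle \circ \langle M_1 \rangle).
\]

For (G3), join the base disks of the two holes of $(W')^\circ$ that are to be glued by a tube. A neighborhood of these holes and the tube is a copy of $U_g \circ V_g$. Joining it to the outer boundary by a second tube, we obtain
\[
(W')^\circ = M \circ ((U_g \circ V_g) \otimes \id_g) \circ \coev_g
\]
for some holed cobordism $M \colon 2g \to 0$. By Lemma~\ref{lem:omega}, $W^\circ$ is given by the same expression with $\ad_g \circ (\Lambda \otimes \id_g)$ in place of $U_g \circ V_g$. By Proposition~\ref{prop:extend} and (C3), $\langle W^\circ \rangle$ is the sum over $i$ of the values of $(W')^\circ$ with these two holes labeled $u_i$ and $v_i$. This is (G3).
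\end{proof}

\subsection{The equivalence}

\begin{lem} \label{lem:vectors}
Let $\C$ and $\C'$ be Casimir categories. Suppose that isomorphisms $\C(0,g) \to \C'(0,g)$ preserve $\tau$, $\id_0$, the tensor product, and composition with $\Phi(M)$ for every morphism $M$ of $\K$. Then they extend uniquely to an isomorphism of Casimir categories.
\end{lem}

\begin{proof}
The map $x \mapsto x^\sharp = (x \otimes \id_g) \circ \Phi(\coev_g)$ is an isomorphism $\C(g,h) \to \C(0,h+g)$, so the extension is forced. We have
\[
(y \circ x)^\sharp = \Phi(M) \circ (y^\sharp \otimes x^\sharp) \quad \text{and} \quad (x \otimes y)^\sharp = \Phi(M') \circ (x^\sharp \otimes y^\sharp),
\]
where $M$ is an evaluation and $M'$ is a braiding, each tensored with identities. These depend only on the objects involved. Furthermore, $\Phi(N)^\sharp = \Phi(N^\sharp) \circ \id_0$ for $N$ in $\K$. So the extension preserves all the structure.
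\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first show that $F \mapsto \C_F$ is essentially surjective. Given $\C$, let $F$ be the TQFT of Proposition~\ref{prop:FC}, so that $\C_F(0,g) = \C(0,g)$. Let $M \colon 0 \to h$ be a holed cobordism with holes $\S_{g_a}$. Viewed in $\Cob_2$, it satisfies $M^\circ = V_h \circ M$. Hence~\eqref{eqn:Z} and (C2) give $F(M)(\bigotimes_a u_a) = \langle M \rangle$.

Apply this to $\id_0$, to $U_g \otimes U_h$, and to $N \circ U_g$ for $N$ in $\K$. We see that $\C_F$ and $\C$ have the same unit, tensor product, and action of $\K$ on the spaces $\C(0,g)$. They have the same trace, as a punctured ball is $U_0$. By Lemma~\ref{lem:vectors}, $\C_F \cong \C$.

The functor is faithful, because a monoidal natural transformation is determined by its components at the surfaces $\S_g$.

To see that it is full, note that any TQFT $F$ is given by~\eqref{eqn:Z} in terms of $\C_F$. This follows from~\eqref{eqn:mult} and the uniqueness in Proposition~\ref{prop:extend}. Consequently, the maps $F(\S_g) \to F'(\S_g)$ provided by an isomorphism $\C_F \to \C_{F'}$ intertwine all connected cobordisms. They therefore define a monoidal natural isomorphism $F \to F'$. It induces the given isomorphism by the uniqueness in Lemma~\ref{lem:vectors}.
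\end{proof}

\section{A J-algebra that does not come from a TQFT} \label{sec:J}

In this section only, we use the notation of \cite[Section~5]{Juhasz}. The surface $\S_g$ is a connected sum of $g$ tori. The curve $s_i$ separates the first $i$ summands from the rest, $m_g$ is a meridian of the last summand, and, for $0 < i < g$, the curve $m_i$ is the band sum of meridians of the summands $i$ and $i+1$.

A J-algebra consists of finite-dimensional representations $\rho_g$ of the mapping class groups on spaces $A_g$, a graded product $\mu$ and coproduct $\delta$, a unit, a counit $\tau$, and maps $\omega_g \colon A_g \to A_{g+1}$ and $\alpha_g \colon A_g \to A_{g-1}$. For a TQFT, $\omega$ adds a last handle and $\alpha$ removes it. The axioms \cite[Definitions~5.1, 5.2, and~5.13]{Juhasz} are as follows.
\begin{enumerate}
\item[(a)] The product and coproduct are (co)associative, (co)unital, and satisfy the Frobenius condition. The maps $\alpha$ and $\omega$ commute with multiplying by, and with splitting off, a left factor. Furthermore, $\alpha \omega = \id$.
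\item[(b)] The maps $\mu$ and $\delta$ are equivariant for the diffeomorphisms that fix the corresponding framed spheres. The rotation $\iota_g$ that reverses the order of the summands acts as an anti-automorphism, and it acts trivially for $g \le 1$.
\item[(c)] The vector $\omega_0(1)$ and the functional $\tau \alpha_1$ are invariant under certain mapping classes of the torus.
\item[(d)] $\alpha_{i+1} \rho_{i+1}(L_{i+1}) \omega_i = \omega_{i-1} \alpha_i$. Here $L_{i+1}$ interchanges the last two summands and is the identity on the others; see the proof of \cite[Lemma~5.17]{Juhasz}.
\item[(e)] $\alpha_{n+1} \rho_{n+1}(a \circ h) \omega_n = \mu_{i,n-i} \delta_{i,n-i}$. Here $a$ is supported in the last summand. The diffeomorphism $h$ interchanges $m_{n+1}$ and a band sum $s_i \# m_{n+1}$, and it becomes isotopic to the identity after surgery on these two curves.
\end{enumerate}
A homomorphism is a graded linear map that commutes with all these operations.

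\begin{proof}[Proof of Proposition~\ref{prop:J}]
Let $G_g = H_1(\S_g;\Z/2) = G_1^{\oplus g}$, and let $A_g$ be the permutation representation with basis $\{e_x : x \in G_g\}$. Define
\[
\mu_{i,j}(e_x \otimes e_y) = e_{(x,y)}, \quad \delta_{i,j} = \mu_{i,j}^{-1}, \quad \omega(e_x) = e_{(x,0)}, \quad \alpha(e_{(x,y)}) = e_x,
\]
where $y \in G_1$ in the last formula. The unit and counit are given by $A_0 = \F$.

Axiom (a) is immediate. Axiom (b) holds because the splitting of homology along $s_i$ is natural, and $\iota_g$ acts on $G_1^{\oplus g}$ by reversing the coordinates. The vector $\omega_0(1) = e_0$ and the functional $\tau\alpha_1$, which sums the coefficients, are invariant under every mapping class. This gives (c). Both sides of (d) send $e_{(x,y)}$ to $e_{(x,0)}$.

For (e), write $m$ for the class of $m_{n+1}$, which is also the class of $s_i \# m_{n+1}$. The first homology of the doubly surgered surface is $m^\perp/\langle m \rangle = G_n$, and $h$ acts trivially on it. So $a \circ h$ sends $(x,0)$ to a class of the form $(x,y)$, and both sides of (e) are the identity. We have therefore defined a J-algebra.

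In the J-algebra of a TQFT, the Dehn twist $T$ about $m_1 \subset \S_2$ satisfies $\rho_2(T)\omega_1 = \omega_1 \rho_1(T')$, where $T'$ is the twist about the meridian of $\S_1$. Indeed, $T'$ can be supported away from the framed 0-sphere defining $\omega_1$ so that it induces $T$. In our example, let $l, m \in G_1$ be the longitude and the meridian. The class of $m_1$ is $(m,m)$, so
\[
\rho_2(T)\omega_1(e_l) = e_{(l+m,m)} \neq e_{(l+m,0)} = \omega_1\rho_1(T')(e_l).
\]
Hence this J-algebra does not come from a TQFT.

Finally, the map that sends $e_x$ to $e_0$ in every degree commutes with all the operations and is not invertible. So J-algebras do not form a groupoid.
\end{proof}

\begin{rem}
The equivariance of $\omega$ is deduced from the axioms in \cite[Lemma~5.17]{Juhasz}. The proof assumes that a diffeomorphism of $\S_{i+1}$ that fixes $m_{i+1}$ also fixes $s_i$ up to isotopy, and this fails for the twist about $m_i$. We have not determined whether adding the equivariance of $\alpha$ and $\omega$ as axioms is enough to repair that classification.
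\end{rem}

\section{TQFTs that are not determined in bounded genus} \label{sec:examples}

We carry out the construction over $\Q$, and treat positive characteristic at the end. Tensor products and traces are taken in super vector spaces. The state spaces we construct are purely even, so the resulting functors take values in $\Vect$.

\subsection{Torsion operators}

A \emph{volume} on a finite-dimensional vector space $X$ is a non-zero element of $\det X$, up to sign. Volumes on two terms of a short exact sequence determine one on the third. Let
\[
\O(X) = \bigwedge (X \oplus X)^*,
\]
and let $\O_j(X)$ be its part of degree $\dim X + j$. We call $j$ the \emph{weight}.

A volume $e_1 \wedge \dots \wedge e_n$ determines the generator $e_1 \wedge e_1' \wedge \dots \wedge e_n \wedge e_n'$ of $\det(X \oplus X)$, without any sign ambiguity. Let $\delta_X \in \O(X)$ be the dual top form. Let $\int_X$ be the Berezin integral, which takes the coefficient of $\delta_X$. Both are even. For a linear map $f \colon X' \to X$, put $\delta(f) = f^*\delta_X$.

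An element $\kappa \in \O(X_0 \oplus X_1)$ is the kernel of the operator $\varphi \mapsto \int_{X_0} \varphi\kappa$. We use the following elementary rules.
\begin{itemize}
\item The identity has kernel $\delta(x_0 - x_1)$.
\item The partial supertrace over a common summand $X$ of $X_0$ and $X_1$ is obtained by restricting the kernel to the diagonal and integrating over $X$.
\item For $f \colon X' \oplus X \to Y$, the integral $\int_X \delta(f)$ vanishes if $f|_X$ is not injective. Otherwise, it is $\delta$ of the induced map $X' \to Y/f(X)$.
\end{itemize}

By a \emph{local system} $L$ we mean a local system of infinite cyclic groups. These are classified by $H^1(-;\Z/2)$, and on a connected space their automorphisms are $\pm 1$. Cohomology is taken with coefficients in $L \otimes \Q$ unless we indicate otherwise.

We call a cobordism $(W,L)$ \emph{good} if $H^1(W) \to H^1(\partial W)$ is injective. By Poincar\'e duality, this holds if and only if $H^2(W) \to H^2(\partial W)$ is injective. In that case, $\dim H^1(W) = \frac12 \dim H^1(\partial W)$.

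For a closed surface or a good cobordism, the spaces $H^0$, $H^2$, and $H^3$ have natural lattices, and hence volumes. For $H^0$, and for the top cohomology of a closed manifold, we take the integral classes. The space $H^2(\partial W)$ then has one coordinate for each boundary component on which $L$ is trivial. For connected good $W$, the subspace $H^2(W)$ is all of $H^2(\partial W)$ if $L$ is non-trivial, and is the kernel of the sum of the coordinates if $L$ is trivial. We give it the induced lattice.

We give $H^1$ the unique volume for which the Reidemeister torsion of the cellular cochain complex, with its integral basis, is $\pm 1$. This is independent of the cell structure, since $K_1(\Z) = \{\pm 1\}$.

\begin{defn}
If $(W,L)$ is good, let
\[
T(W,L) \colon \O(H^1(\partial_- W)) \to \O(H^1(\partial_+ W))
\]
be the operator with kernel $\delta\big(H^1(\partial W) \to H^1(\partial W)/H^1(W)\big)$. Otherwise, let $T(W,L) = 0$.
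\end{defn}

This operator is even, and it preserves the total weight by the dimension formula above. It is multiplicative under disjoint union, and it is the identity on a cylinder.

\begin{lem} \label{lem:torsion}
Let the connected cobordism $W$ be obtained from a cobordism $W'$ with one or two components by gluing two boundary components along a connected surface $\S$. Let $L$ be a local system on $W$, and let $\Gamma$ be the partial supertrace of $T(W',L)$ along $\S$.
\begin{enumerate}
\item Suppose that $L$ is trivial on $\S$ and non-trivial on every component of $W'$, or that $W'$ is connected and $L$ is trivial on $W$. Then $T(W,L) = 0$.
\item If $W'$ is connected and $L$ is trivial on $W'$ but not on $W$, then $\Gamma = 16\,T(W,L)$.
\item In all other cases, $\Gamma = T(W,L)$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider the Mayer--Vietoris sequence
\[
\dots \to H^i(W) \to H^i(W') \xrightarrow{\ d_i\ } H^i(\S) \to H^{i+1}(W) \to \cdots,
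\]
where $d_i$ is the difference of the two restrictions. The map $d_0$ fails to be onto precisely in case~(1). Its cokernel then gives a non-zero class in $H^1(W)$ that vanishes on $W'$, and so $W$ is not good.

Now assume that $d_0$ is onto, so that $H^1(W) = \ker d_1$. If $W'$ is not good, then a non-zero class that vanishes on $\partial W'$ lies in $\ker d_1$. So $W$ is not good either, and both sides are zero.

Suppose that $W'$ is good, and consider
\[
f \colon H^1(\partial W) \oplus H^1(\S) \to H^1(\partial W')/H^1(W'), \qquad f(x,y) = [(x,y,y)].
\]
The kernel of the operator $\Gamma$ is $\int_{H^1(\S)} \delta(f)$. We have $\ker f \cong H^1(W)$ and $\operatorname{coker} f \cong \operatorname{coker} d_1$. The restriction of $f$ to $H^1(\S)$ is injective if and only if $W$ is good. So both sides vanish if $W$ is not good.

If $W$ is good, then $H^2(W) \to H^2(W')$ is injective, and so $d_1$ and $f$ are onto. Hence $\Gamma$ has kernel $\delta\big(H^1(\partial W) \to H^1(\partial W)/H^1(W)\big)$, computed using the volume on $H^1(W)$ induced by the second of the exact sequences
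\begin{gather*}
0 \to H^0(W) \to H^0(W') \to H^0(\S) \to 0,\\
0 \to H^1(W) \to H^1(W') \to H^1(\S) \to 0,\\
0 \to H^2(W) \to H^2(W') \to H^2(\S) \to H^3(W) \to 0.
\end{gather*}
Let $r_0, r_1, r_2 > 0$ be their torsions, normalized so that $\mathrm{vol}(W') = r_i\, \mathrm{vol}(W)\, \mathrm{vol}(\S)$ in degree $i$ when $H^3(W) = 0$. The multiplicativity of torsion \cite[Theorem~3.2]{Milnor} gives $r_1 = r_0 r_2$. Since $\delta$ is quadratic in the volume, $\Gamma = r_1^2\, T(W,L)$.

In case~(3), either $L$ is non-trivial on $\S$, or $W'$ has two components and $L$ is trivial on at least one of them. In the first situation, the spaces $H^0$ and $H^2(\S)$ vanish, and $H^2(W) = H^2(W')$ with the same lattice. In the second, $d_0$ is onto on lattices, and its kernel is the lattice of $H^0(W)$. Furthermore, on a component where $L$ is trivial, the coordinate of $\S$ in $H^2$ is minus the sum of the other coordinates. It follows that the third sequence is also exact on lattices. So $r_0 = r_2 = 1$.

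In case~(2), $d_0$ is multiplication by $\pm 2$, so $r_0 = 2$. Write
\[
H^2(W') = \Big\{ (x,y_+,y_-) : \sum_a x_a + y_+ + y_- = 0 \Big\},
\]
where $x$ lists the coordinates of $\partial W$. The lattice coordinates are $(x,y_+)$, and $d_2 = y_+ - y_- = 2y_+ + \sum_a x_a$. As $H^2(W)$ has lattice coordinates $x$, we get $r_2 = 2$. Hence $r_1^2 = 16$.
\end{proof}

\subsection{A family of graded algebras}

Let $m \ge 2$ be even, and let $P \subset \{2,6,10,\dots\}$. For $j \in \Z$, let $B_j$ have parity $j$ and basis $x_j^a$, $y_j^a$, where $1 \le a \le m/2$. We omit the superscript when $a = 1$.

We define a product on $B = \bigoplus_j B_j$ as follows. The unit is $x_0$, and we write $z = y_0$. For all $j$ and $a$, and for all $i \in P$, set
\[
x_j^a y_{-j}^a = (-1)^j y_{-j}^a x_j^a = z, \qquad x_i x_i = x_{2i}, \qquad x_i y_{-2i} = y_{-2i} x_i = y_{-i}.
\]
All other products of two basis vectors different from the unit are zero.

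Every $i \in P$ is congruent to $2$ modulo $4$. So a product of three basis vectors different from the unit, with either bracketing, is $z$ if they are $x_i$, $x_i$, $y_{-2i}$ for some $i \in P$, and is zero otherwise. Thus $B$ is associative and supercommutative.

Let $\theta$ and $\chi$ be the coefficients of $z$ and of $x_0$, respectively. The form $\theta(bb')$ pairs $B_j$ perfectly with $B_{-j}$. The map $\chi$ is an algebra homomorphism with nilpotent kernel. Hence
\begin{equation} \label{eqn:B}
\theta(zb) = \chi(b), \qquad \chi(z) = 0, \qquad \operatorname{str}(b \,|\, B_j) = (-1)^j m\, \chi(b) \ \text{ for } b \in B_0.
\end{equation}

\subsection{The TQFTs}

Take $m = 2$ and $k = 32m$. Fix a representative $L$ of each non-trivial local system on $\S_g$, and put
\[
A_g = \bigoplus_{|j| \le 2g} B_j \otimes \O_j(H^1(\S_g;\Q)) \ \oplus \ \bigoplus_{L \text{ non-trivial}} \Q^k \otimes \O^{\mathrm{even}}(H^1(\S_g;L \otimes \Q)).
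\]
This is finite-dimensional and purely even.

For a connected cobordism $W$ with a local system $L$, we define a map $R(W,L)$ between the first tensor factors. If $L$ is trivial, it is the map $\bigotimes_a B_{j_a} \to \bigotimes_b B_{j'_b}$ obtained from the multilinear form $\theta(b_1 \cdots b_r)$ by dualizing the outgoing variables. It vanishes unless $\sum_a j_a = \sum_b j'_b$.

If $L$ is non-trivial, then $R(W,L)$ is the sum over $p \in \{1,\dots,k\}$ of the tensor product of the following factors, one for each boundary component:
\begin{itemize}
\item $\chi$ for an incoming component and $z$ for an outgoing one, if $L$ is trivial on it;
\item $e_p^*$ for an incoming component and $e_p$ for an outgoing one, if $L$ is non-trivial on it.
\end{itemize}
Here $(e_p)$ is the standard basis of $\Q^k$. If $W$ has $o(W)$ outgoing components, we set
\begin{equation} \label{eqn:ZP}
Z(W) = 2^{o(W)-1} \sum_{L \in H^1(W;\Z/2)} R(W,L) \otimes T(W,L).
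\end{equation}
The term of $L$ acts between the summands given by the restrictions of $L$ to the boundary, and we take the components of $T(W,L)$ that occur in these summands.

When $L$ is trivial, we use the constant system $\Z$. When $L$ is non-trivial, only even elements of $\O$ occur on each boundary component. As $-1$ acts on $\O$ by the parity operator, it then does not matter how we identify the restrictions of $L$ with the fixed representatives.

\begin{prop} \label{prop:FP}
The maps~\eqref{eqn:ZP} extend to a TQFT $F_P$ over $\Q$.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:gluing}. Condition (G1) is clear.

For (G2), let $W = W_1 \cup_\S W_2$. Local systems on $W$ correspond bijectively to pairs of local systems on $W_1$ and $W_2$ with isomorphic restrictions to $\S$. The powers of $2$ multiply correctly, as $o(W) = o(W_1) + o(W_2) - 1$. We compare the terms belonging to a given $L$; there are four cases.

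Suppose that $L$ is non-trivial on $\S$. Then the maps $R(W_i,L)$ contract to $R(W,L)$. The operator $T(W_1,L)$ is even, and the states on the other boundary components of $W_1$ are even. So restricting to $\O^{\mathrm{even}}$ along $\S$ has no effect, and Lemma~\ref{lem:torsion}(3) applies.

Suppose that $L$ is trivial on $W$. Given the weights on $\partial W$, a single weight $j$ on $\S$ contributes, and it is the same for $R$ and for $T$. The maps $R(W_i,L)$ contract to $R(W,L)$ by the dual basis identity for $\theta$. Again, Lemma~\ref{lem:torsion}(3) applies.

Suppose that $L$ is trivial on exactly one of the two pieces, say $W_i$. Then $z$ or $\chi$ is contracted into $R(W_i,L)$. As $\theta(z b_1 \cdots b_r) = \prod_a \chi(b_a)$, the total contraction is $R(W,L)$. The other boundary components of $W_i$ then have weight zero, so only weight zero on $\S$ contributes to $T(W_i,L)$. Once more, Lemma~\ref{lem:torsion}(3) applies.

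Finally, suppose that $L$ is trivial on $\S$ but on neither piece. The contraction contains the factor $\chi(z) = 0$, and $T(W,L) = 0$ by Lemma~\ref{lem:torsion}(1).

For (G3), a local system $L'$ on $W'$ contributes to the partial trace only if its restrictions to the two copies of $\S$ are isomorphic. It then comes from exactly two local systems $L_\pm$ on $W$, whose gluing maps differ by $-1$. The corresponding contractions $\Gamma_\pm$ of $T(W',L')$ differ by inserting the parity operator along $\S$. Since $o(W) = o(W') - 1$, we have to show that the partial trace of $R(W',L') \otimes T(W',L')$ equals
\begin{equation} \label{eqn:half}
\tfrac12 \big( R(W,L_+) \otimes T(W,L_+) + R(W,L_-) \otimes T(W,L_-) \big).
\end{equation}

If $L'$ is non-trivial on $\S$, then the partial trace of $R(W',L')$ is $R(W,L_\pm)$. The partial trace of $T(W',L')$ over $\O^{\mathrm{even}}$ is $\frac12(\Gamma_+ + \Gamma_-)$. So the claim follows from Lemma~\ref{lem:torsion}(3).

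If $L'$ is trivial on $\S$ but not on $W'$, then both sides vanish, by $\chi(z) = 0$ and Lemma~\ref{lem:torsion}(1).

If $L'$ is trivial, let $L_+$ be the trivial system, so that $T(W,L_+) = 0$. We have $R(W,L_-) = kR_0$, where $R_0$ is the tensor product of copies of $\chi$ and $z$. By~\eqref{eqn:B}, the partial supertrace of $R(W',L')$ over $B_j$ is $(-1)^j m R_0$. Summing over $j$, the signs $(-1)^j$ insert the parity operator. By Lemma~\ref{lem:torsion}(2), the result is
\[
m R_0 \otimes \Gamma_- = 16 m\, R_0 \otimes T(W,L_-).
\]
This equals~\eqref{eqn:half}, because $k = 32m$.
\end{proof}

For example, $\dim F_P(\S_0) = 2$, $\dim F_P(\S_1) = 224$, and $\dim F_P(\S_g) = 2 \cdot 64^g$ for $g \ge 2$.

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
In characteristic zero, extend scalars in Proposition~\ref{prop:FP}.

In characteristic $p$, take $m = 2p$, and use only the trivial local system. For this system, the volume on $H^1$ of a surface is the lattice volume. The volume on $H^1(W)$ for good $W$ is the lattice volume multiplied by the order of the torsion subgroup of $H^2(W;\Z)$. So $T(W,\Z)$ is defined over $\Z$, as is $R(W,\Z)$. Omit from $A_g$ the summands with non-trivial $L$, and let $Z(W)$ be the reduction of $R(W,\Z) \otimes T(W,\Z)$ modulo $p$.

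Conditions (G1) and (G2) hold as before. In (G3), the partial trace is divisible by $m$ by~\eqref{eqn:B}, while $T(W,\Z) = 0$ by Lemma~\ref{lem:torsion}(1). So we again obtain a TQFT $F_P$. The rest of the proof is the same in every characteristic.

The set $P$ enters only through the forms $\theta(b_1 \cdots b_r)$. On basis vectors, these depend on $P$ only through the values $\theta(x_i x_i y_{-2i})$, possibly with further factors equal to the unit. Such a value requires at least three boundary components, which proves~(2). It also requires a boundary component of weight $\pm 2i$, and hence of genus at least $i$. This proves~(3).

For~(1), let $i$ be the least element of the symmetric difference of $P$ and $P'$, say $i \in P$, and put $g = i/2$. Let $W$ be the connected sum cobordism from $\S_g \sqcup \S_g$ to $\S_{2g}$. We compare the ranks of $F_P(W)$ and $F_{P'}(W)$, which are isomorphism invariants.

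Restriction identifies the local systems on $W$ with those on either end. So both maps are direct sums over $L$, and their summands with non-trivial $L$ coincide. For trivial $L$, the operator $T(W,L)$ is the canonical isomorphism
\[
\O(H^1(\S_g)) \otimes \O(H^1(\S_g)) \to \O(H^1(\S_{2g})).
\]
The corresponding summand is therefore the direct sum, over $|j|, |j'| \le i$, of the multiplication $B_j \otimes B_{j'} \to B_{j+j'}$ tensored with the identity of $\O_j \otimes \O_{j'}$.

In this range, the multiplications for $P$ and $P'$ differ only when $j = j' = i$, where they have ranks one and zero, respectively. The space $\O_i(H^1(\S_g))$ is the top exterior power, so it is one-dimensional. Hence the ranks of $F_P(W)$ and $F_{P'}(W)$ differ by one, and the two TQFTs are not isomorphic.
\end{proof}

\end{document}
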